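\documentclass{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{corx}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cat}[3]{\mathcal{#1}_{#2}^{#3}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sfc}{\mathrm{sfc}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rchi}{\widetilde{\chi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ind}{Ind}

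\title{Homotopy types of $p$-subgroup categories of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
For every prime $p$ and every finite complex $X$ we construct a finite solvable group whose Brown poset of nonidentity $p$-subgroups is homotopy equivalent to a wedge of spheres and of copies of an iterated suspension of $X$. This gives a negative answer, at every prime, to the question of Pulkus and Welker whether the Brown poset of a solvable group is a wedge of spheres. For $p=2$ the spheres can all be taken of top dimension. We also realize polyhedral products over arbitrary simplicial complexes as posets and orbit categories of $p$-selfcentralizing subgroups of solvable groups.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix a prime $p$. Throughout, groups and complexes are finite, and a poset or category is identified with its geometric realization.

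The nonidentity $p$-subgroups of a group $G$ form the \emph{Brown poset} $\cat SG*$, whose Euler characteristic is congruent to $1$ modulo the order of a Sylow $p$-subgroup \cite{brown}. Quillen \cite{quillen} and Bouc \cite{bouc} showed that its homotopy type is carried by the elementary abelian subgroups, and also by the radical subgroups. Gelvin and M\o ller \cite{gm} proved corresponding results for transporter, orbit, Frobenius and linking categories. In their proofs the local pieces of these categories repeatedly turn out to be Brown posets of other groups, so Brown posets are basic building blocks for all of them.

These theorems say which subgroups matter. They do not say which homotopy types occur. Quillen conjectured that $\cat SG*$ is contractible only when $O_pG\neq1$ and proved this for solvable groups; a proof in general appears in the recent preprint \cite{openai}. In the classical noncontractible examples, such as groups of Lie type in characteristic $p$ and coprime extensions of solvable groups by elementary abelian $p$-groups, one finds a wedge of spheres \cite{quillen}. Exceptions are known among almost simple groups. At $p=3$, Shareshian \cite{shareshian} found torsion in the homology for the symmetric group of degree $13$, and Minian and Piterman \cite{mp} found a nonfree fundamental group for the alternating group of degree $10$.

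For solvable groups the evidence pointed towards spheres. Pulkus and Welker \cite{pw} obtained a wedge decomposition of $\cat SG*$ and asked whether, for solvable $G$, it is always a wedge of spheres of possibly different dimensions. The fundamental group is free in this case \cite{mp}, and Bouc and Th\'evenaz \cite{bt} proved that the elementary abelian subgroups of rank at least $2$ in a $p$-group form a wedge of spheres. Fumagalli \cite{fumagalli} published a positive answer for odd $p$. The argument was later found to be flawed (see \cite{bornand}), and to our knowledge the question has remained open.

Our main result, proved in {\bf\S5}, shows that every stable homotopy type occurs, up to a shift, as a wedge summand.

\begin{thmx}\label{thm:A}
Let $q\neq p$ be a prime and $X$ a nonempty finite simplicial complex. There are an elementary abelian $q$-group $N$, a $p$-group $P$ of class two acting faithfully on $N$, and integers $a,d\geq1$ such that $G=N\rtimes P$ satisfies
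\[
\cat SG*\ \simeq\ \Bigl(\bigvee_{i=1}^{a}\Sigma^dX\Bigr)\vee W,
\]
where $W$ is a finite wedge of spheres. If $p=2$, one can arrange that all spheres in $W$ have dimension $r-1$, where $r$ is the $2$-rank of $G$, and that $d+\dim X<r-1$.
\end{thmx}

The Brown poset of a group of $p$-rank $r$ has the homotopy type of a complex of dimension $r-1$. So for $p=2$, nothing but the copies of $\Sigma^dX$ appears below the top dimension. Special choices of $X$ give the following

\begin{corx}
At every prime $p$ there are solvable groups whose Brown poset is not homotopy equivalent to a wedge of spheres. More precisely:
\begin{enumerate}[(a)]
\item every finite abelian group, of order divisible by $p$ or not, is a direct summand of an integral homology group of $\cat SG*$ for some solvable $G$;
\item there is a solvable $G$ such that $\cat SG*$ has torsion-free homology and is still not a wedge of spheres.
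\end{enumerate}
\end{corx}

In particular the assertion of \cite{fumagalli} is false. Neither the suspension nor the spheres can be removed from Theorem~\ref{thm:A}; see Remark~\ref{rmk:sharp}.

The source of these examples is a statement about $p$-groups, proved in {\bf\S4}, which needs no suspension. It shows that the theorem of Bouc and Th\'evenaz has no analogue for arbitrary rank.

\begin{thmx}\label{thm:B}
For every nonempty finite simplicial complex $X$ there are a $p$-group $P$ of class two and an integer $d$ such that the poset of elementary abelian subgroups of $P$ of rank greater than $d$ is homotopy equivalent to the disjoint union of $X$ and a finite set. For $p=2$ the finite set is empty.
\end{thmx}

Finally we turn to the $p$-selfcentralizing subgroups. For a simplicial complex $K$ with vertex set $\{1,\dots,n\}$ and a pair of spaces $(Y,Y')$, the \emph{polyhedral product} \cite{bbcg} is
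\[
(Y,Y')^K=\bigcup_{\sigma\in K}\ \prod_{i\in\sigma}Y\times\prod_{i\notin\sigma}Y'\ \subseteq\ Y^n .
\]
The empty set counts as a face of $K$. Let $F$ be a finite field with $p$ dividing $|F|-1$, let $CF$ be the cone on the set $F$, and let $D=F\rtimes C_p$, where $C_p\leq F^\times$ has order $p$. The categories in the next statement are recalled in {\bf\S2}, and the proof is in {\bf\S6}.

\begin{thmx}\label{thm:C}
For every finite simplicial complex $K$ other than a simplex there is a solvable group $G$ with
\[
\cat SG\sfc\simeq(CF,F)^K\qquad\text{and}\qquad
\cat OG\sfc\simeq(\cat OD{},\cat OD*)^K .
\]
\end{thmx}

It follows that $\cat SG\sfc$ can have arbitrary torsion already in its second homology group. It can also be aspherical, with fundamental group of finite index in a graph product over any prescribed noncomplete graph (Corollary~\ref{cor:sfc}).

We now describe the proof of Theorem~\ref{thm:A}. To a poset $L$ we attach a $p$-group of class two with one generator for each element of $L$, two generators commuting exactly when the elements are comparable. Chains of $L$ then give elementary abelian subgroups. For odd $p$ there are many other elementary abelian subgroups, and we have to control them. We show that they are described by chains in a larger poset $\Lambda(L)$, and that $\Lambda(L)$ collapses onto $L$ and a set of isolated points when $L$ is the proper part of a lattice. This is done in {\bf\S\S3--4}. The decomposition of Pulkus and Welker then expresses the Brown poset of $N\rtimes P$ through the links of chains in $\Lambda(L)$. We take $L$ to be the face poset of a manifold homotopy equivalent to $X$. The empty chain contributes $X$, and all other chains contribute only spheres.

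The passage from graphs to groups of class two is due to Mekler \cite{mekler}, and its effect on isotropic subspaces is studied in \cite{bcgqs}. Lemma~\ref{lemma:singular} is a class two analogue of the centralizer theorem of Servatius \cite{servatius} for graph groups. Our proofs do not use the classification of finite simple groups.

\section{$p$-subgroup categories}
\label{sec:cats}

We use the notation of \cite{gm}. The following categories have the $p$-subgroups of $G$ as their objects. Here $N_G(H,H')=\{g\in G\mid H^g\leq H'\}$.
\begin{description}
\item[$\cat SG{}$] The poset ordered by inclusion.
\item[$\cat TG{}$] The transporter category, with morphism sets $N_G(H,H')$.
\item[$\cat OG{}$] The orbit category, with morphism sets $N_G(H,H')/H'$.
\end{description}

\begin{defn}
A $p$-subgroup $H$ of $G$ is \emph{$p$-selfcentralizing} if $Z(H)$ is a Sylow $p$-subgroup of $C_G(H)$. It is \emph{radical} if $H=O_pN_G(H)$.
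\end{defn}

The superscripts $*$, $\sfc$ and $\rad$ select the full subcategories of nonidentity, $p$-selfcentralizing and radical subgroups. We write $\A_G$ for the poset of nonidentity elementary abelian $p$-subgroups of $G$. The categories $\cat TG*$ and $\cat TG\sfc$ are the homotopy orbit spaces for the action of $G$ on $\cat SG*$ and $\cat SG\sfc$.

\begin{thm}\cite[Proposition 2.1]{quillen} \cite{bouc} \cite[main theorem]{gm}\label{thm:control}
The inclusions
\[
\A_G\hookrightarrow\cat SG*,\qquad
\cat SG{\sfc+\rad}\hookrightarrow\cat SG\sfc,\qquad
\cat OG{\sfc+\rad}\hookrightarrow\cat OG\sfc
\]
are homotopy equivalences.
\end{thm}

\begin{thm}\cite[Proposition 2.6, Theorem 11.2]{quillen}\label{thm:quillen}
\begin{enumerate}[(a)]
\item $\A_{G_1\times G_2}$ is homotopy equivalent to the join $\A_{G_1}*\A_{G_2}$.
\item Let $A\neq1$ be an elementary abelian $p$-group acting on a solvable $p'$-group $N$. Then $\A_{N\rtimes A}$ has dimension $\rk A-1$ and is $(\rk A-2)$-connected. In particular it is homotopy equivalent to a wedge of spheres of dimension $\rk A-1$.
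\end{enumerate}
\end{thm}

\section{Homotopy equivalences between posets}
\label{sec:posets}

Two elementary facts about a finite poset $\mathcal P$ will be used without further comment \cite[1.3]{quillen}. If $f\colon\mathcal P\to\mathcal P$ is order-preserving and $f(x)\geq x$ for all $x$, then $\mathcal P\simeq f(\mathcal P)$. If $\mathcal P_{>x}$ has a least element, or $\mathcal P_{<x}$ has a greatest element, then deleting $x$ does not change the homotopy type.

The decomposition of Pulkus and Welker \cite{pw} is a case of the next result. The empty poset has dimension $-1$, and $(-1)$-connected means nonempty.

\begin{thm}\cite[Theorem 1.1]{bww}\label{thm:fiber}
Let $f\colon\mathcal P\to\mathcal Q$ be a map of finite posets with $\mathcal Q$ connected. Suppose that for each $y\in\mathcal Q$ the poset $f^{-1}(\mathcal Q_{\leq y})$ is $k(y)$-connected, where $k(y)=\dim f^{-1}(\mathcal Q_{<y})$. Then
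\[
\mathcal P\simeq\mathcal Q\vee\bigvee_{y\in\mathcal Q}f^{-1}(\mathcal Q_{\leq y})*\mathcal Q_{>y}.
\]
\end{thm}

By a \emph{bouquet} we mean a space that is either empty or homotopy equivalent to a finite wedge of spheres of dimensions $\geq0$. Contractible spaces are included. Adding isolated points to a bouquet gives a bouquet. Since $Y*Y'\simeq\Sigma(Y\wedge Y')$ for nonempty complexes, a join of bouquets is a bouquet.

Let $L$ be a finite poset. For nonempty subsets $S,T\subseteq L$ write $S<T$ if $s<t$ for all $s\in S$ and $t\in T$. The \emph{incomparability graph} of $S$ has vertex set $S$ and an edge for each incomparable pair. We call $S$ \emph{indecomposable} if this graph is nonempty and connected. If an indecomposable set has an element comparable with all the others, then it has only one element.

\begin{lemma}\label{lemma:blocks}
The components of the incomparability graph of a subset of $L$ can be numbered so that $S_1<S_2<\dots<S_k$.
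\end{lemma}

\begin{proof}
Let $S$ and $T$ be distinct components, so that every element of $S$ is comparable with every element of $T$. We may assume $s<t$ for some $s\in S$ and $t\in T$. If $t'\in T$ is incomparable with $t$, then $s<t'$, since $t'<s$ would give $t'<t$. As $T$ is connected, $s$ lies below all of $T$. The same argument in the other variable gives $S<T$.
\end{proof}

Let $V=\F_p^L$. The \emph{support} of a subspace of $V$ is the set of $i\in L$ for which the $i$th coordinate does not vanish identically on it.

\begin{defn}
For odd $p$, let $\Lambda(L)$ be the set of lines in $V$ with indecomposable support. For $p=2$, let $\Lambda(L)$ be the set of coordinate lines. In both cases $\Lambda(L)$ is ordered by
\[
\ell<\ell'\iff\supp\ell<\supp\ell'.
\]
We identify $L$ with the subposet of coordinate lines.
\end{defn}

Let $\widehat L$ be obtained from $L$ by adjoining a new least element $\hat0$ and a new greatest element $\hat1$.

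\begin{lemma}\label{lemma:lattice}
Suppose that $\widehat L$ is a lattice, and put $\Lambda=\Lambda(L)$.
\begin{enumerate}[(a)]
\item Let $\ell\in\Lambda\setminus L$. Then $\Lambda_{>\ell}$ is empty or has a least element, which belongs to $L$. Dually, $\Lambda_{<\ell}$ is empty or has a greatest element, which belongs to $L$.
\item $\Lambda$ is homotopy equivalent to the disjoint union of $L$ and a finite set. For $p=2$ the finite set is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s$ be the least upper bound of $\supp\ell$ in $\widehat L$. Since $\supp\ell$ is indecomposable and has at least two elements, it does not contain $s$. Suppose $\ell'>\ell$. Every element of $\supp\ell'$ is then $\geq s$, so $s\in L$ and $s>\ell$. If $s\in\supp\ell'$, indecomposability forces $\ell'=s$. Otherwise $\ell'>s$. Thus $s$ is the least element of $\Lambda_{>\ell}$. The other statement is dual.

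(b) Delete, one at a time, the elements $\ell\in\Lambda\setminus L$ that are comparable with some other element of $\Lambda$. No element of $L$ is deleted. By (a), when $\ell$ is deleted there is a least element above it or a greatest element below it, so the homotopy type is unchanged. What remains is $L$ together with isolated points. For $p=2$ we have $\Lambda=L$.
\end{proof}

For a chain $c$ in $\Lambda(L)$, let $\lk(c)$ be its link in the order complex. The link of the empty chain is $\Lambda(L)$ itself.

Recall that a \emph{combinatorial $m$-manifold} is a simplicial complex in which the link of each nonempty face of dimension $j$ is a piecewise linear sphere or ball of dimension $m-j-1$. Boundary is allowed. If $L$ is the poset of nonempty faces of a simplicial complex, then $\widehat L$ is a lattice.

\begin{prop}\label{prop:links}
Let $L$ be the poset of nonempty faces of a finite combinatorial $m$-manifold $M$, and let $c$ be a chain in $\Lambda(L)$ with $k\geq1$ elements. Then $\lk(c)$ is a bouquet. If $p=2$, it is contractible or a sphere of dimension $m-k$.
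\end{prop}

\begin{proof}
If $p=2$, the order complex of $\Lambda(L)=L$ is the barycentric subdivision of $M$. This is again a combinatorial $m$-manifold, and the claim follows.

Let $p$ be odd. Write $c=\{\ell_1<\dots<\ell_k\}$ and put $\ell_0=\hat0$ and $\ell_{k+1}=\hat1$. Then $\lk(c)$ is the join of the open intervals $(\ell_i,\ell_{i+1})$ of $\Lambda(L)$ for $0\leq i\leq k$. It suffices to show that each of these is a bouquet.

If one endpoint lies outside $\widehat L$, then by Lemma~\ref{lemma:lattice}(a) the interval is empty or has a least or a greatest element. If both endpoints lie in $\widehat L$, the interval is $\Lambda(L')$, where $L'$ is the open interval of $\widehat L$ with the same endpoints. Closed intervals in a lattice are lattices, so by Lemma~\ref{lemma:lattice}(b) the poset $\Lambda(L')$ is homotopy equivalent to $L'$ with some isolated points added. The endpoints are not $\hat0$ and $\hat1$, because $k\geq1$. Hence $L'$ is the face poset of the boundary of a simplex, or of the link of a nonempty face of $M$. It is therefore a sphere, possibly empty, or a ball.
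\end{proof}

\section{Subgroup posets for $p$-groups}
\label{sec:pgroups}

Let $L$ be a finite poset that is not a chain, and put $n=|L|$. For each two-element set of incomparable elements of $L$ choose one of its two orderings. Let $I$ be the resulting set of ordered pairs, and put $d=|I|\geq1$. Let $V=\F_p^L$ as before, and let $Z$ be the $\F_p$-vector space with basis $z_{ij}$, $(i,j)\in I$. Define a bilinear map
\[
b\colon V\times V\to Z,\qquad b(v,w)=\sum_{(i,j)\in I}v_iw_j\,z_{ij}.
\]

\begin{defn}
The group $P=P(L)$ is the set $V\times Z$ with multiplication
\[
(v,z)(w,z')=(v+w,\ z+z'+b(v,w)).
\]
\end{defn}

This is a group of order $p^{n+d}$ and class two. The subgroup $Z$ is central and elementary abelian, and $P/Z=V$. Commutators and $p$th powers lie in $Z$ and are given by
\begin{equation}\label{eq:comm}
[(v,z),(w,z')]=\sum_{(i,j)\in I}(v_iw_j-v_jw_i)\,z_{ij},\qquad
(v,z)^p=\binom p2\,b(v,v).
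\end{equation}

Call a subspace of $V$ \emph{singular} if its preimage in $P$ is elementary abelian. The lines in a chain $c$ of $\Lambda(L)$ have disjoint supports. We write $V_c$ for their direct sum and $A_c$ for the preimage of $V_c$ in $P$. Thus $A_\emptyset=Z$.

\begin{lemma}\label{lemma:singular}
For each chain $c$ of $\Lambda(L)$ the subspace $V_c$ is singular. For each singular subspace $U$ there is a chain $c(U)$ such that, for all chains $c$,
\[
U\leq V_c\iff c(U)\subseteq c .
\]
Moreover $c(V_c)=c$.
\end{lemma}

\begin{proof}
Let $p=2$. By \eqref{eq:comm}, an element $(v,z)$ has square $1$ exactly when the support of $v$ is a chain. A group of exponent $2$ is abelian, so $U$ is singular exactly when this holds for all $v\in U$. If $i,j\in\supp U$, some $v\in U$ has $v_i=v_j=1$, because $U$ is not the union of two proper subspaces. Hence $U$ is singular if and only if $\supp U$ is a chain. We take $c(U)=\supp U$.

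Let $p$ be odd. By \eqref{eq:comm}, $P$ has exponent $p$. A subspace $U$ is singular if and only if, for each incomparable pair $i,j$, the $i$th and $j$th coordinate functions are linearly dependent on $U$. This holds for $V_c$, since an incomparable pair in $\supp V_c$ lies in the support of a single line of $c$.

Now let $U$ be singular, and let $S_1<\dots<S_k$ be the components of $\supp U$ from Lemma~\ref{lemma:blocks}. The coordinate functions indexed by $S_t$ are nonzero on $U$. They are proportional along each edge of the incomparability graph of $S_t$, hence all proportional. So the projection of $U$ to $\F_p^{S_t}$ is a line $\ell_t$ with support $S_t$. Put $c(U)=\{\ell_1<\dots<\ell_k\}$. Then $U\leq V_{c(U)}$, which gives the implication from right to left.

Conversely, suppose $U\leq V_c$. Then $\supp U$ is the union of the supports of those lines of $c$ onto which $U$ projects nontrivially. These supports are the components of $\supp U$, so $c(U)$ consists of exactly those lines. This proves $c(U)\subseteq c$, and also $c(V_c)=c$.
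\end{proof}

For $A\in\A_P$ the subgroup $AZ$ is elementary abelian. Put
\[
\overline A=A_{c(AZ/Z)} .
\]
By Lemma~\ref{lemma:singular}, the map $A\mapsto\overline A$ is order-preserving and satisfies $\overline A\geq A$. It fixes each $A_c$, and $c\mapsto A_c$ identifies the poset of all chains of $\Lambda(L)$ with its image.

\begin{prop}\label{prop:upper}
Let $A\in\A_P$.
\begin{enumerate}[(a)]
\item If $A$ is not of the form $A_c$, then $(\A_P)_{>A}$ is contractible.
\item If $A=A_c$, then $\rk A=d+|c|$ and $(\A_P)_{>A}\simeq\lk(c)$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $B\mapsto\overline B$ carries $(\A_P)_{>A}$ into itself, so this poset is homotopy equivalent to its image $\{A_{c'}\mid A_{c'}>A\}$. In case (a) the image has least element $\overline A$. In case (b) it is the poset of chains strictly containing $c$, which is the face poset of $\lk(c)$.
\end{proof}

Every nonempty finite simplicial complex $X$ is homotopy equivalent to a finite combinatorial manifold $M$ of dimension $m>\dim X$. One takes a triangulated regular neighborhood of $X$ in a Euclidean space of large dimension \cite[Chapter 3]{rs}. Since $m\geq1$, the face poset of $M$ is not a chain.

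\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $L$ be the poset of nonempty faces of such an $M$, and let $P=P(L)$. The map $A\mapsto\overline A$ carries the poset of elementary abelian subgroups of rank greater than $d$ into itself, with image $\{A_c\mid c\neq\emptyset\}$. This is the face poset of the order complex of $\Lambda(L)$. Now apply Lemma~\ref{lemma:lattice}(b), using $L\simeq M\simeq X$.
\end{proof}

\section{Brown posets and transporter categories}
\label{sec:brown}

Let $M$ be a finite combinatorial manifold of dimension $m\geq1$, and let $L$ be its poset of nonempty faces. We keep the notation $P$, $Z$, $I$, $n$, $d$ of {\bf\S4}.

Choose a finite field $F$ of characteristic $q$ containing a primitive $p$th root of unity $\zeta$. For $e\in I$, let $\lambda_e\colon Z\to F^\times$ be the character sending $z_e$ to $\zeta$ and the other basis vectors to $1$. Put
\[
N=\bigoplus_{e\in I}\Ind_Z^P\lambda_e,\qquad G=N\rtimes P .
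\]
An element of $P\setminus Z$ moves the cosets of $Z$, and the characters $\lambda_e$ separate the elements of $Z$. Hence $P$ acts faithfully on $N$.

Following \cite{gm}, we divide the next proof into a computation of Euler characteristics, {\bf[EC]}, and a homotopy equivalence, {\bf[HE]}. Here the first part determines the number of copies of the suspension of $M$.

\begin{thm}\label{thm:main}
Let $a=(|F|^{p^n}-1)^d$. Then
\[
\cat SG*\simeq\Bigl(\bigvee_{i=1}^a\Sigma^dM\Bigr)\vee W,
\]
where $W$ is a finite wedge of spheres. If $p=2$, then $G$ has $2$-rank $d+m+1$ and all spheres in $W$ have dimension $d+m$.
\end{thm}

\begin{proof}
{\bf[EC]} Since $Z$ is central of index $p^n$, the restriction of $\Ind_Z^P\lambda_e$ to $Z$ is a sum of $p^n$ copies of $\lambda_e$. So $NZ$ is a direct product of $d$ copies of the Frobenius group $F^{p^n}\rtimes C_p$, each with $|F|^{p^n}$ subgroups of order $p$. By Theorem~\ref{thm:quillen}(a), $\A_{NZ}$ is homotopy equivalent to a join of $d$ discrete sets of this size. Therefore $|\rchi(\A_{NZ})|=a$ and
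\begin{equation}\label{eq:NZ}
\A_{NZ}\simeq\bigvee_{i=1}^aS^{d-1}.
\end{equation}

{\bf[HE]} The projection $G\to P$ is injective on $p$-subgroups, so it induces a poset map $f\colon\A_G\to\A_P$. The target is contractible, because $A\mapsto\overline A$ has an image with least element $Z$. For $A\in\A_P$ we have
\[
f^{-1}\bigl((\A_P)_{\leq A}\bigr)=\A_{NA},\qquad
\dim f^{-1}\bigl((\A_P)_{<A}\bigr)=\rk A-2 .
\]
By Theorem~\ref{thm:quillen}(b), the hypothesis of Theorem~\ref{thm:fiber} holds. A join with a contractible factor is contractible, so Theorem~\ref{thm:control} and Proposition~\ref{prop:upper} give
\begin{equation}\label{eq:wedge}
\cat SG*\simeq\A_G\simeq\bigvee_c\ \A_{NA_c}*\lk(c),
\end{equation}
where $c$ runs over all chains of $\Lambda(L)$, including the empty one.

For $c=\emptyset$, Lemma~\ref{lemma:lattice}(b) shows that $\lk(c)=\Lambda(L)$ is homotopy equivalent to the wedge of $M$ and some number $t$ of $0$-spheres, with $t=0$ if $p=2$. By \eqref{eq:NZ}, the corresponding summand is a wedge of $a$ copies of $\Sigma^dM$ and $at$ copies of $S^d$.

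For $c\neq\emptyset$, the poset $\A_{NA_c}$ is a wedge of spheres of dimension $d+|c|-1\geq1$ by Theorem~\ref{thm:quillen}(b), and $\lk(c)$ is a bouquet by Proposition~\ref{prop:links}. Their join is a connected wedge of spheres. All summands of \eqref{eq:wedge} are thus connected, so the choice of wedge points is immaterial. This proves the first statement.

Let $p=2$. For $c\neq\emptyset$, the link of $c$ is contractible or a sphere of dimension $m-|c|$. The spheres in the corresponding summand therefore have dimension
\[
(d+|c|-1)+(m-|c|)+1=d+m .
\]
Finally, every elementary abelian subgroup of $P$ lies in some $A_c$, and the longest chains of $L$ have $m+1$ elements. So the $2$-rank of $G$ is $d+m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and its Corollary]
Apply Theorem~\ref{thm:main} to a combinatorial manifold $M\simeq X$ of dimension $m>\dim X$. This proves Theorem~\ref{thm:A}.

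For part (a) of the Corollary, let $X$ be a finite complex whose first homology group is the given finite abelian group. For part (b), let $X$ be the complex projective plane. Then $\cat SG*$ has torsion-free homology, and the Steenrod square $Sq^2$ is nonzero on $H^{d+2}(\cat SG*;\F_2)$. On a wedge of spheres this operation vanishes.
\end{proof}

\begin{exmp}
Let $p=2$ and $F=\F_3$, and let $M$ be the triangulation of the real projective plane with $6$ vertices, $15$ edges and $10$ triangles. The poset $L$ has $n=31$ elements and $90$ comparable pairs, so $d=\binom{31}2-90=375$. The group $G$ has $2$-rank $378$, and $\cat SG*$ is a wedge of copies of $\Sigma^{375}M$ and of $S^{377}$. Its reduced homology vanishes below degree $376$. In degree $376$ it is a nonzero elementary abelian $2$-group, and in degree $377$ it is free.
\end{exmp}

\begin{rmk}\label{rmk:sharp}
Theorem~\ref{thm:A} fails with $d=0$, because Brown posets of solvable groups have free fundamental groups \cite{mp}. The summand $W$ cannot be omitted either. If $G$ is solvable of $p$-rank $r$ and $O_pG=1$, then $\widetilde H_{r-1}(\A_G)\neq0$ \cite[Corollary 12.2]{quillen}, and this group is free. So a noncontractible Brown poset of a solvable group is never rationally acyclic, whereas suspensions of the real projective plane are. For odd $p$ our construction does produce spheres below the top dimension, and we do not know whether they can be avoided.
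\end{rmk}

\begin{rmk}
Up to homotopy, $\cat SG*$ is a finite covering space of $\cat TG*$. For the groups of Theorem~\ref{thm:A}, $\pi_i(\Sigma^dX)$ is therefore a direct summand of $\pi_i(\cat TG*)$ for all $i\geq2$.
\end{rmk}

\section{Selfcentralizing posets and orbit categories}
\label{sec:sfc}

Let $K$ be a simplicial complex with vertex set $\{1,\dots,n\}$ that is not a simplex. Then $\{1,\dots,n\}$ is a nonface, and every nonface has at least two elements. We first construct a $p$-group in which the selfcentralizing property detects the faces of $K$.

In this section $V=\F_p^n$, and $\one$ denotes a vector all of whose coordinates are $1$. For $\sigma\subseteq\{1,\dots,n\}$ put
\[
V^\sigma=\{v\in V\mid v_i=0\text{ for all }i\in\sigma\}.
\]
For each nonface $\tau$, the group $V$ acts by translation on the set $\F_p^\tau/\langle\one\rangle$, through the projection $V\to\F_p^\tau$. Let $\Omega$ be the disjoint union of two copies of each of these sets. The vector $\one\in V$ acts trivially on $\Omega$.

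The subgroup $V^\sigma$ has a fixed point in $\F_p^\tau/\langle\one\rangle$ exactly when its projection to $\F_p^\tau$ lies in $\langle\one\rangle$. As $|\tau|\geq2$, this happens exactly when $\tau\subseteq\sigma$. Consequently
\begin{equation}\label{eq:fixed}
V^\sigma\text{ has a fixed point in }\Omega\iff\sigma\notin K .
\end{equation}

Let $B$ be the permutation module $\F_p[\Omega]$, with augmentation $\varepsilon\colon B\to\F_p$. Let $V_0=V^{\{1\}}$, a complement to $\langle\one\rangle$ in $V$. Define
\[
P=B\rtimes V_0,\qquad \pi\colon P\to V,\quad\pi(x,v)=\varepsilon(x)\one+v .
\]
The map $\pi$ is a surjective homomorphism with kernel $R=\ker\varepsilon$. Each $g\in P$ acts on $B$ by conjugation in the same way as $\pi(g)$. Put $P_\sigma=\pi^{-1}(V^\sigma)$.

\begin{lemma}\label{lemma:centric}
$C_P(P_\sigma)\leq P_\sigma$ if and only if $\sigma\in K$.
\end{lemma}

\begin{proof}
The set $\Omega$ contains two regular orbits of $V_0$, coming from $\tau=\{1,\dots,n\}$. Choose points $\omega$ and $\omega'$, one from each. No nonzero element of $V_0$ fixes $\omega-\omega'\in R$, so $C_P(R)=B$. Since $R\leq P_\sigma$, it follows that $C_P(P_\sigma)$ is the subspace of $B$ fixed by $V^\sigma$. This subspace is spanned by the orbit sums.

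If $\sigma\in K$, all orbits of $V^\sigma$ have length divisible by $p$, by \eqref{eq:fixed}. Hence $C_P(P_\sigma)\leq R\leq P_\sigma$. If $\sigma\notin K$, a fixed point of $V^\sigma$ in $\Omega$ is an element of $C_P(P_\sigma)$ with image $\one$ under $\pi$. Since $\sigma\neq\emptyset$, this element is not in $P_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Identify $V$ with the Sylow $p$-subgroup $C_p^n$ of $D^n=F^n\rtimes C_p^n$. Let $P$ act on $N=F^n$ through $\pi$, and put $G=N\rtimes P$. This group is solvable. The subgroup $R$ is normal in $G$ with $G/R=D^n$, so $R=O_pG$.

Every radical subgroup of $G$ contains $O_pG$ \cite[\S6]{gm}. The radical subgroups of $G$ are therefore the preimages of those of $D^n$. We claim that the latter are the products $H_1\times\dots\times H_n$ of $p$-subgroups of $D$. Indeed, for a $p$-subgroup $H\leq D^n$, the product of the $n$ projections of $H$ is an abelian $p$-group that contains $H$ and is normal in $N_{D^n}(H)$. It equals $H$ if $H$ is radical. Conversely, let $H=H_1\times\dots\times H_n$ and put
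\[
\sigma(H)=\{i\mid H_i=1\}.
\]
The subgroups of order $p$ in $D$ are self-normalizing, so $N_{D^n}(H)/H\cong D^{|\sigma(H)|}$. This group has no nontrivial normal $p$-subgroup, so $H$ is radical.

The preimage of such an $H$ in $G$ is conjugate to $P_{\sigma(H)}$. For $Q\leq P$ we have $C_G(Q)=C_N(Q)\rtimes C_P(Q)$, so $Q$ is $p$-selfcentralizing in $G$ if and only if $C_P(Q)\leq Q$. By Lemma~\ref{lemma:centric}, the preimage of $H$ is $p$-selfcentralizing if and only if $\sigma(H)\in K$.

Let $\mathcal C$ stand for $\mathcal S$ or $\mathcal O$. Morphisms in $\cat CG{}$ between subgroups containing $R$ are the same as morphisms in $\cat C{G/R}{}$ between their images. Hence $\cat CG{\sfc+\rad}$ is isomorphic to the full subcategory of $(\cat CD{})^n$ on the objects $H$ with $\sigma(H)\in K$. Along any morphism the set $\sigma(H)$ can only shrink. A composable sequence of morphisms in this subcategory therefore lies in
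\[
\prod_{i\in\sigma}\cat CD{}\times\prod_{i\notin\sigma}\cat CD*,
\]
where $\sigma\in K$ is the set attached to its first object. Conversely, each such product with $\sigma\in K$ lies in the subcategory, because $K$ is closed under taking subsets. Thus the realization of $\cat CG{\sfc+\rad}$ is $(\cat CD{},\cat CD*)^K$. By Theorem~\ref{thm:control} this is homotopy equivalent to $\cat CG\sfc$.

Finally, $\cat SD*$ is the discrete set of the $|F|$ Sylow $p$-subgroups of $D$, and $\cat SD{}$ is the cone on it.
\end{proof}

\begin{cor}\label{cor:sfc}
Let $K$ and $G$ be as in Theorem~\ref{thm:C}.
\begin{enumerate}[(a)]
\item The poset $\cat SG\sfc$ is homotopy equivalent to a complex of dimension $\dim K+1$, and $\widetilde H_i(K)$ is a direct summand of $H_{i+1}(\cat SG\sfc)$ for all $i\geq0$.
\item Suppose that $K$ is the clique complex of a graph $\Gamma$. Then $\cat SG\sfc$ and $\cat TG\sfc$ are aspherical, and $\pi_1(\cat SG\sfc)$ is the kernel of the map from the graph product over $\Gamma$ of $n$ copies of the additive group $F$ onto their direct product.
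\end{enumerate}
\end{cor}

\begin{proof}
(a) This is part of the stable splitting of \cite{bbcg}; we include the short argument. Let $T$ be the tree with vertex set $F$ in which $0$ is joined to every other vertex. Then $(CF,F)^K\simeq(T,F)^K$, a complex of dimension $\dim K+1$.

Put $E=\widetilde H_0(F)$, a nonzero free abelian group. The cellular chain complex of $T$ is the direct sum of $\Z$ in degree $0$ and the complex $E\xrightarrow{\cong}E$ in degrees $1$ and $0$. The subspace $F$ contributes everything in degree $0$. Taking the second summand in each of the $n$ coordinates gives a direct summand of the cellular chain complex of $(T,F)^K$. It has one copy of $E^{\otimes n}$ in degree $|\sigma|$ for each $\sigma\in K$, and it is isomorphic to $E^{\otimes n}\otimes\widetilde C_{*-1}(K)$. The claim follows.

(b) For a clique complex $K$, the space $(CF,F)^K$ is aspherical with the stated fundamental group \cite[Theorem 3.2]{pv}. Up to homotopy it is a covering space of $\cat TG\sfc$, which is therefore aspherical too.
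\end{proof}

\end{document}
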